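\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\qcal}{\mathcal{Q}}
\newcommand{\ical}{\mathcal{I}}
\newcommand{\kcal}{\mathcal{K}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\err}{\mathrm{Err}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{The Cost of Beating the Market:\\
Large Deviations for Preferential Attachment with Fitness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In preferential attachment with fitness, a new vertex links to an old one with
probability proportional to its degree times its fitness. Borgs, Chayes, Daskalakis
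and Roch proved that the share of the links held by an interval of fitness values
converges almost surely. They identified the limit in a \emph{fit-get-richer} phase
and in an \emph{innovation-pays-off} phase. Their theorem does not say how likely a
large network is to be far from this limit.

We strengthen it to a full large deviation principle, valid for every bounded fitness
distribution. The rate function is convex, and is the Legendre transform of the
blow-up threshold of an explicit differential equation. In every phase, an error
$\eps$ in a network of size $n$ has probability $e^{-nJ(\eps)+o(n)}$ with
$J(\eps)>0$. We also find the behavior of $J$ near zero. In the fit-get-richer phase
it vanishes like a power, whose exponent we compute; for continuous fitness
distributions the exponent always exceeds $2$. In the innovation-pays-off phase it
vanishes faster than every power, and for polynomial fitness tails we give exact
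asymptotics of $\log J$, which differ on the two sides of zero.
\end{abstract}

\noindent\textbf{Keywords:} preferential attachment, large deviations, P\'olya urns,
branching processes, Bose--Einstein condensation

\section{Introduction}

Random graph models of growing networks are mostly understood through laws of large
numbers. To use such a law on a finite network, one needs to know the probability
that it fails by a given amount. This is a real concern for models with
reinforcement, where an accident among the first vertices is amplified by all later
ones.

\paragraph{Preferential Attachment with Fitness.}
In the model of Bianconi and Barab\'asi~\cite{BB}, the attractiveness of a vertex is
its degree multiplied by a random fitness. The main theorem of Borgs, Chayes,
Daskalakis and Roch~\cite{BCDR} gives the almost sure limit of the distribution of
links across fitness values. When high fitness is rare enough, a positive share of
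the links condenses at the top of the fitness range. Other proofs and extensions are
due to Bhamidi~\cite{Bh}, Dereich and Ortgiese~\cite{DO}, and Dereich, Mailler and
M\"orters~\cite{DMM}, and the limit is now known for all bounded fitness
distributions. The largest degree is studied in~\cite{DMM,MMS}, and the shape of the
condensate, in a variant with deterministic normalization, in~\cite{De}. These works
describe typical behavior and do not give the probability of a macroscopic error.

\paragraph{Fluctuations and Large Deviations for Urns.}
With finitely many fitness values the model is a P\'olya urn, whose fluctuations were
found by Janson~\cite{Ja}. The fluctuation theory for infinitely many colors
in~\cite{JMV} requires a balanced urn, that is, a deterministic total weight. The
central limit theorem for general branching processes in~\cite{IKM} requires a
Laplace transform to be finite below half the Malthusian parameter. Both conditions
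fail here. Large deviations are known for two-color balanced urns~\cite{FGP,Fr}, for
leaves and degree counts in preferential attachment without fitness~\cite{BMS,CS},
and for reinforced chains on finite spaces~\cite{BW}. In all of these the normalization is
deterministic. We know of no large deviation principle for the model
of~\cite{BB,BCDR}, where the normalization is random, the colors may form a
continuum, and mass may condense.

\paragraph{Our Results.}
We prove such a principle, with no regularity assumption on the fitness
distribution. It implies the main theorem of~\cite{BCDR}, with the optimal
exponential bound on the probability of an error. The cost $J(\eps)$ per vertex of
a small error $\eps$ distinguishes the phases:
\begin{itemize}
\item in the \emph{fit-get-richer} phase, $J(\eps)=|\eps|^{p+o(1)}$ for an explicit
$p\ge2$, and $p>2$ unless the top fitness is isolated;
\item in the \emph{innovation-pays-off} phase and at the critical point, $J$ is
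positive but flatter than every power, and $\log(1/J(\eps))$ is governed by the
relaxation time of a linear equation.
\end{itemize}

\paragraph{Proof Techniques.}
We embed the urn in continuous time, following Athreya and Karlin~\cite{AK}; for this
model see~\cite{Bh,DMM}. The generating function then solves a differential equation.
Reading exponential rates from the singularities of such an equation is an idea
from the analytic theory of urns~\cite{FGP,BMS}. We make no use of analyticity. Instead we
prove the lower bound by running many independent tilted subtrees side by side, in
the spirit of the subadditive proof of Cram\'er's theorem~\cite{BZ}. Small errors are
then analyzed through the linearized equation, whose generator is a rank-one
perturbation of a multiplication operator.

\subsection{Definitions and Main Result}

\paragraph{The Model.}
Multiplying all fitnesses by a constant does not change the process, so we take the
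top fitness to be $1$. We exclude an atom at $0$, which could leave the first step
undefined.

\begin{definition}[Preferential Attachment with Fitness]
Let $\qcal$ be a probability measure on $(0,1]$ with $1\in\supp\qcal$, and let
$F_1,F_2,\ldots$ be independent with law $\qcal$. At time $1$ there is one vertex,
with a loop. At time $n+1$, vertex $n+1$ arrives and links to vertex $i\le n$ with
probability proportional to $F_i\deg_n(i)$. We put
$M_n=\sum_{i\le n}\deg_n(i)\,\delta_{F_i}$, a measure of mass $2n$.
\end{definition}

For a measure $M$ we write $M(w)=\int w\,\diff M$. Let
\[
\ical(z)=\int\frac{f}{z-f}\,\diff\qcal(f),
\]
so that $\ical(1)\in(0,\infty]$. If $\ical(1)>1$, let $\lambda>1$ solve
$\ical(\lambda)=1$; this is the fit-get-richer phase. Otherwise let $\lambda=1$; this
is the innovation-pays-off phase, in which we include the critical case
$\ical(1)=1$. The limit of $M_n/n$ found in~\cite{BCDR} is
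\[
\diff\nu(f)=\frac{\lambda}{\lambda-f}\,\diff\qcal(f)+(1-\ical(\lambda))\,\diff\delta_1(f).
\]

\paragraph{Main Result.}
For $\chi\in L^\infty(\qcal)$, consider the equation
\begin{equation}\label{eq:ode}
\partial_tG_t(f)=f\,G_t(f)\big(G_t(f)\,\qcal(G_t)-1\big),\qquad G_0=e^{\chi}.
\end{equation}
It has a unique maximal solution in $L^\infty(\qcal)$, on an interval $[0,T(\chi))$.
Define
\[
\Lambda(\chi)=\inf\{c\in\real:\ T(\chi-c/2)=\infty\}.
\]

\begin{theorem}[Large Deviations]\label{thm:ldp}
For every $\qcal$ the following hold.
\begin{enumerate}
\item For $\chi\in L^\infty(\qcal)$, we have
$n^{-1}\log\expec\,e^{M_n(\chi)}\to\Lambda(\chi)$.
\item For bounded measurable $\varphi:(0,1]\to\real^d$, the vectors $M_n(\varphi)/n$
satisfy the large deviation principle with speed $n$ and good convex rate function
\[
\Lambda_\varphi^*(x)=\sup_{\theta\in\real^d}\{\theta\cdot x-\Lambda(\theta\cdot\varphi)\}.
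\]
\item The measures $M_n/n$ satisfy the large deviation principle with speed $n$ in
the space of measures of mass $2$ on $[0,1]$, with the weak topology and rate
function $M\mapsto\sup_{\chi\in C[0,1]}\{M(\chi)-\Lambda(\chi)\}$.
\end{enumerate}
\end{theorem}

Now fix an interval of positive $\qcal$-measure with endpoints $0\le a\le b<1$, open
or closed at either end. (Intervals $[a,1]$ are covered by taking complements.) Let
$\varphi$ be its indicator and put
\[
v=\nu(\varphi),\qquad \psi=\varphi-\frac v2,\qquad
\err_n=\frac{M_n(\varphi)}{n}-v=\frac{M_n(\psi)}{n},\qquad
J(\eps)=\sup_{\theta\in\real}\{\theta\eps-\Lambda(\theta\psi)\}.
\]
The main theorem of~\cite{BCDR} says that $\err_n\to0$ almost surely when $\qcal$ is
discrete or has a continuous positive density.

\begin{theorem}[Exponential Convergence]\label{thm:exp}
For every $\qcal$ we have $J(0)=0$ and $J(\eps)>0$ for $\eps\ne0$. There are
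$\eps_0>0$ and $C$ such that, for $0<\eps\le\eps_0$,
\[
\lim_{n\to\infty}\frac1n\log\prob(\pm\err_n\ge\eps)=-J(\pm\eps)>-\infty,
\]
and, for all $n\ge1$,
\begin{equation}\label{eq:finite}
\prob(\pm\err_n\ge\eps\mid F_1)\le\frac{Cn^3}{F_1}\,e^{-nJ(\pm\eps)}.
\end{equation}
\end{theorem}

\paragraph{The Cost of a Small Error.}
Put $\lambda_*=1$ if $1$ is not an isolated point of $\supp\qcal$. Otherwise let
$\lambda_*$ be the largest $z<1$ such that either $z\in\supp\qcal$, or
$z\notin\supp\qcal$ and $\ical(z)=1$.

\begin{theorem}[Fit-Get-Richer Phase]\label{thm:fgr}
If $\lambda>1$, then as $\eps\to0$ from either side,
\[
J(\eps)=|\eps|^{p+o(1)},\qquad p=\max\Big\{2,\ \frac{\lambda}{\lambda-\lambda_*}\Big\}.
\]
If $1<\ical(1)<\infty$, then more precisely $J(-\eps)\asymp\eps^{\lambda/(\lambda-1)}$
as $\eps\downarrow0$.
\end{theorem}

Since $\qcal\neq\delta_1$, we have $\ical(2)<1$ and so $\lambda<2$. Hence $p>2$
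whenever the top fitness is not isolated. For the uniform distribution,
$\lambda\approx1.255$ and $p\approx4.92$.

For the other phase we need the linearization of~\eqref{eq:ode} at $G\equiv1$. Let
\[
Sw=w+\qcal(w),\qquad (Aw)(f)=f\,(Sw)(f),
\]
and define
\begin{equation}\label{eq:defs}
u_s=e^{sA}\psi,\qquad V_s=Su_s,\qquad Y_s=\tfrac12Se^{sA}1,\qquad R_s=V_s/Y_s .
\end{equation}
A large star whose center has fitness $f$ has degree measure close to a multiple of
$\delta_f+\qcal$. Thus $R_s(f)$ is the error left after the mean dynamics has run for
time $s$ from such a star. The \emph{relaxation times} are
\[
s_\pm(\eps)=\inf\{s\ge0:\ \pm R_s\le\eps\ \ \qcal\text{-a.e.}\}.
\]

\begin{theorem}[Innovation-Pays-Off Phase]\label{thm:ipo}
Let $\lambda=1$.
\begin{enumerate}
\item The times $s_\pm(\eps)$ are finite, and $s_\pm(\eps)/\log(1/\eps)\to\infty$ as
$\eps\downarrow0$. For each $\eta\in(0,1)$ and all small $\eps>0$,
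\[
(1-\eta)\,s_\pm\big((1+\eta)\eps\big)\le\log\frac1{J(\pm\eps)}
\le(1+\eta)\,s_\pm\big((1-\eta)\eps\big).
\]
\item Suppose that $\ical(1)<1$ and $\qcal([1-x,1])\sim c_\qcal x^\alpha$ as
$x\downarrow0$, which forces $\alpha>1$. Put
\[
k=\int\frac{f\,\varphi(f)}{(1-f)^2}\,\diff\qcal(f),\qquad
k'=\frac{k\,c_\qcal\,\Gamma(\alpha+1)}{1-\ical(1)} .
\]
Then, as $\eps\downarrow0$,
\[
\log\frac1{J(\eps)}\sim\frac{k(\alpha-1)}{\eps}\log\frac1\eps,\qquad
\log\frac1{J(-\eps)}\sim\Big(\frac{k'}{\eps}\Big)^{1/\alpha}.
\]
\end{enumerate}
\end{theorem}

Part 2 covers the Beta distributions in the condensation example of~\cite{BCDR}.
Because \eqref{eq:finite} is uniform in $\eps$, we also obtain rates in the almost
sure limit.

\begin{corollary}[Almost Sure Rates]\label{cor:as}
If $\lambda>1$, then almost surely $|\err_n|\le n^{-1/p+o(1)}$. In the setting of
Theorem~\ref{thm:ipo}(2), almost surely
\[
-\frac{k'+o(1)}{(\log n)^\alpha}\le\err_n\le\big(k(\alpha-1)+o(1)\big)\frac{\log\log n}{\log n}.
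\]
\end{corollary}

\paragraph{Proof Sketch.}
Informally, forcing the first $\delta n$ vertices to form a star has probability
$e^{-O(\delta n)}$, whatever the fitness of the center. The network then needs
continuous time $s\approx\lambda^{-1}\log(1/\delta)$ to reach size $n$, and is left
with the error $R_s$. So an error $\pm\eps$ costs at most about
$e^{-\lambda s_\pm(\eps)}$ per vertex. The proofs turn this into an obstruction to
global existence in~\eqref{eq:ode}. A perturbation argument then shows that, to
logarithmic accuracy, nothing is cheaper except the ordinary cost $\eps^2$.

\paragraph{Organization of the Paper.}
Section~\ref{sec:urn} introduces the urn in continuous time.
Section~\ref{sec:ldp} proves Theorem~\ref{thm:ldp}, and Section~\ref{sec:small}
treats small errors. The computations for the linear flow are in
Appendices~\ref{app:linear} and~\ref{app:power}.

\paragraph{Notation.}
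The letter $f$ also denotes the identity function. Inequalities between functions,
suprema over $f$ and the norm $\|\cdot\|$ are those of $L^\infty(\qcal)$. The constant
$C$ may change from line to line.

\section{P\'olya Urns in Continuous Time}\label{sec:urn}

\paragraph{Definition of the Urn.}
Each edge endpoint is a ball, colored by the fitness of its vertex. A ball of color
$f$ rings at rate $f$. At each ring we add one ball of color $f$ and one ball with a
fresh color of law $\qcal$. Let $Z_t$ be the counting measure of the colors at time
$t$. The rates are at most $1$, so there is no explosion. Started from two balls of
color $F_1$, the urn passes through the states $M_1,M_2,\ldots$ in turn. We write
$\expec_f$ when it starts from one ball of color $f$. The mean semigroup is
$\expec_fZ_t(w)=(e^{tA}w)(f)$. It is positive, and $\|A\|\le2$.

\begin{lemma}[Generating Function]\label{lem:gf}
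Let $H_t(f)=\expec_fe^{Z_t(\chi)}$ and $g(t)=\qcal(H_t)$. Then $T(\chi)=\infty$ if and
only if $g(t)<\infty$ for all $t$. In that case
\begin{equation}\label{eq:explicit}
G_t(f)=H_t(f)=\frac{e^{-ft}}{d_t(f)},\qquad
d_t(f)=e^{-\chi(f)}-f\int_0^te^{-fr}g(r)\,\diff r>0,
\end{equation}
and $G_t(f)\,g(t)\le2/f$.
\end{lemma}

\begin{proof}
The balls of the initial vertex form a Yule process of rate $f$. Each of its rings
starts an independent urn from one ball with a fresh color. The event that it rings
exactly at $r_1<\dots<r_j$ in $[0,t]$ has density
$j!f^je^{-ft}\prod_ie^{-f(t-r_i)}$. Hence
\[
H_t(f)=e^{-ft}\sum_{j\ge0}e^{(j+1)\chi(f)}\Big(f\int_0^te^{-fr}g(r)\,\diff r\Big)^j .
\]
This equals $e^{-ft}/d_t(f)$ if $d_t(f)>0$, and is infinite otherwise.

Suppose that $g$ is finite. The first ball stays silent for time $r$ with probability
at least $e^{-r}$, so $g(t+r)\ge e^{-r}g(t)$. In particular $g$ and $1/g$ are locally
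bounded. For almost every $f$ we have $d_t(f)>0$ for all $t$, and therefore
\[
d_t(f)\ge f\int_t^\infty e^{-fr}g(r)\,\diff r\ge\frac{f}{1+f}\,e^{-ft}g(t).
\]
This gives $H_t(f)g(t)\le2/f$. On a bounded time interval we also have
$d_t(f)\ge e^{-\|\chi\|}/2$ for all small $f$. So $H$ is locally bounded in
$L^\infty(\qcal)$, and differentiating $e^{-ft}/d_t(f)$ shows that it
solves~\eqref{eq:ode}. Thus $T(\chi)=\infty$ and $G=H$.

Conversely, a global solution of~\eqref{eq:ode} is positive and satisfies
\[
G_t(f)=e^{-ft}e^{\chi(f)}+\int_0^tfe^{-fr}G_{t-r}(f)^2\,\qcal(G_{t-r})\,\diff r .
\]
Conditioning on the first ring and using induction on $j$, we get
$\expec_f[e^{Z_t(\chi)};\text{ at most $j$ rings}]\le G_t(f)$. Hence $H\le G$ and $g$
is finite.
\end{proof}

By Lemma~\ref{lem:gf} and H\"older's inequality, the set $\{\chi:T(\chi)=\infty\}$ is
convex and is preserved when $\chi$ is decreased. It contains $0$. So $\Lambda$ is
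convex and monotone, $\Lambda(\chi+c/2)=\Lambda(\chi)+c$, and
$\Lambda(\chi)\le2\|\chi\|$.

\begin{lemma}[Criteria for Global Existence]\label{lem:crit}
\leavevmode
\begin{enumerate}
\item If $e^\chi\qcal(e^\chi)\le1$, then $T(\chi)=\infty$.
\item If $T(\chi)=\infty$, then for all $s\ge0$,
\[
(Se^{sA}\chi)(f)\le\log(2/f)\qquad\text{and}\qquad
\sup Se^{sA}\chi\le4\|\chi\|+2s+1 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A ring of color $f$ multiplies $e^{Z_t(\chi)}$ by a factor of mean
$e^{\chi(f)}\qcal(e^\chi)$. Under the hypothesis of part 1, $e^{Z_t(\chi)}$ is
therefore a nonnegative supermartingale, and $g$ is finite.

For part 2 let $w=e^{sA}\chi$. Jensen's inequality gives $G_s\ge e^w$ and
$g(s)\ge e^{\qcal(w)}$, so the first bound follows from Lemma~\ref{lem:gf}. For
$f\le e^{-2s}$ we have
\[
|w(f)-\chi(f)|\le f\int_0^s2e^{2r}\|\chi\|\,\diff r\le\|\chi\|.
\]
If $\sup w\le2\|\chi\|$, then $\sup Sw\le4\|\chi\|$. Otherwise the supremum of $w$,
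and hence that of $Sw$, is approached on $\{f>e^{-2s}\}$, where $Sw\le2s+\log2$.
\end{proof}

\section{Preferential Attachment: Large Deviations}\label{sec:ldp}

\subsection{Upper Bound}

\begin{lemma}[Exponential Moments]\label{lem:upper}
For $\chi\in L^\infty(\qcal)$ we have
$\limsup_n n^{-1}\log\expec\,e^{M_n(\chi)}\le\Lambda(\chi)$. Moreover
$|\Lambda(\chi)|\le2\|\chi\|$, and for all $n$,
\begin{equation}\label{eq:mgf}
\expec\big[e^{M_n(\chi)}\mid F_1\big]\le e^{4+4\|\chi\|}\,\frac{n^3}{F_1}\,e^{n\Lambda(\chi)}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $T(\chi)=\infty$, and let $0<\delta\le1$. Put
$\chi_0=\chi-2\delta$ and $\chi_1=\chi_0+\delta f\le\chi-\delta$. Let $G^i,g^i,d^i$ be
the functions in~\eqref{eq:explicit} for $\chi_i$. Given the sequence of states, the
urn stays in the state $M_n$ for a mean time $1/M_n(f)$. Since
$\delta Z_t(f)\le e^{\delta Z_t(f)}-1$, we get
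\begin{equation}\label{eq:sum}
\sum_{n\ge1}\expec\big[e^{M_n(\chi_0)}\mid F_1\big]
=\int_0^\infty\expec\big[Z_t(f)e^{Z_t(\chi_0)}\mid F_1\big]\diff t
\le\frac1\delta\int_0^\infty\big(G^1_t(F_1)^2-G^0_t(F_1)^2\big)\diff t .
\end{equation}
As $g^i\le g$, we have $d_t^i\ge d_t+e^{-\chi}(e^\delta-1)\ge\delta e^{-\|\chi\|}$.
Hence $G^i_t(f)\le\delta^{-1}e^{\|\chi\|}e^{-ft}$, and \eqref{eq:sum} is at most
$e^{2\|\chi\|}/(\delta^3F_1)$. Taking $\delta=1/n$ gives
\begin{equation}\label{eq:poly}
\expec\big[e^{M_n(\chi)}\mid F_1\big]\le e^{4+2\|\chi\|}n^3/F_1 .
\end{equation}

The factor $1/F_1$ need not be integrable, so we also bound~\eqref{eq:sum} in a
second way, with constants depending on $\delta$ and $\chi$. Let
$K(t)=\int_0^t(g^1-g^0)$. By~\eqref{eq:explicit},
$d^0_t-d^1_t\le Cf(1+K(t))$, and so
\[
0\le G^1_t(f)-G^0_t(f)\le Cfe^{-ft}(1+K(t)).
\]
Integrating over $\qcal$ gives $K'(t)\le C\qcal(fe^{-ft})(1+K(t))$. Since
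$\int_0^\infty\qcal(fe^{-ft})\,\diff t=1$, Gronwall's inequality shows that $K$ is
bounded. The last integrand in~\eqref{eq:sum} is then at most $CF_1e^{-F_1t}$, and
$\expec\,e^{M_n(\chi)}\le Ce^{4\delta n}$.

For general $\chi$, apply this to $\chi-c/2$ with $c>\Lambda(\chi)$. Letting
$\delta\downarrow0$ and $c\downarrow\Lambda(\chi)$ proves the first claim. It implies
$\Lambda(\chi)\ge-2\|\chi\|$. Finally \eqref{eq:mgf} follows from~\eqref{eq:poly},
because $\|\chi-\Lambda(\chi)/2\|\le2\|\chi\|$.
\end{proof}

\subsection{Lower Bound}

In this subsection $\varphi$ is any bounded measurable map to $\real^d$. Start the urn
from one ball with a fresh color, and let $P_t$ be the joint law of the number $N$ of
rings up to time $t$ and of $z=Z_t(\varphi)$. As in Lemma~\ref{lem:gf},
\begin{equation}\label{eq:delay}
P_{t+r}\ge e^{-r}P_t .
\end{equation}

Let $\theta\in\real^d$ and $c<\Lambda(\theta\cdot\varphi)$. There are $2N+1$ balls
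after $N$ rings, so by Lemma~\ref{lem:gf} there is a time $t$ with
$\int e^{\theta\cdot z-cN}\diff P_t=\infty$. Let $\pi_L$ be the probability measure
whose density with respect to $P_t$ is proportional to
$e^{\theta\cdot z-cN}\mathbf 1_{\{N\le L\}}$. The normalizing constant tends to
infinity with $L$. Therefore
\begin{equation}\label{eq:tilt}
\frac{\diff\pi_L}{\diff P_t}\le e^{\theta\cdot z-cN}\ \text{ for large $L$},\qquad
\ell_L:=\int N\,\diff\pi_L\to\infty .
\end{equation}
The vectors $\ell_L^{-1}\int z\,\diff\pi_L$ are bounded; choose a limit point $x$. Let
$\kcal\subset\real^d\times\real$ be the set of all pairs $(x,\theta\cdot x-c)$ obtained
in this way.

\begin{lemma}[Superposition]\label{lem:lower}
If $(x,r)$ lies in the convex hull of $\kcal$ and $O\ni x$ is open, then
\[
\liminf_{n\to\infty}\frac1n\log\prob\big(M_n(\varphi)/n\in O\big)\ge-r .
\]
\end{lemma}

\begin{proof}
Write $(x,r)=\sum_jp_j(x_j,\theta_j\cdot x_j-c_j)$ as a finite convex combination,
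with associated times $t_j$, and let $t=\max_jt_j$. Fix $\eta>0$; the constants in
$O(\cdot)$ below do not depend on $\eta$. For each $j$ choose one of the tilted
measures, say $\pi^j$, satisfying~\eqref{eq:tilt}, with mean $\ell_j\ge1/\eta$ for $N$
and with $|\ell_j^{-1}\int z\,\diff\pi^j-x_j|\le\eta$. Put
$n_j=\lfloor np_j/\ell_j\rfloor$ and $n_0=\sum_jn_j\le\eta n$.

Consider the event that $F_1\ge1/2$ and that the first vertex has exactly $n_0$
children during $[0,1]$ and none during $(1,1+t]$. Given $F_1=f\ge 1/2$, its
probability is
\[
(n_0+1)e^{-2f}(1-e^{-f})^{n_0}e^{-f(n_0+2)t}\ge e^{-2-n_0-(n_0+2)t}.
\]
Given this event and the birth times, the children start independent urns, whose ages
at time $1+t$ lie in $[t,t+1]$. Divide them into groups of sizes $n_j$.
By~\eqref{eq:delay}, the joint law of their pairs $(N,z)$ at time $1+t$ dominates
$e^{-(1+t)n_0}\bigotimes_jP_{t_j}^{\otimes n_j}$.

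Let $E$ be the event that, for each $j$, the sums of $N$ and of $z$ over group $j$ are
within $2\eta n$ of $np_j$ and $np_jx_j$ respectively. By the law of large numbers,
$E$ has probability tending to $1$ under $\bigotimes_j(\pi^j)^{\otimes n_j}$.
By~\eqref{eq:tilt}, its probability under $\bigotimes_jP_{t_j}^{\otimes n_j}$ is then
at least $e^{-n(r+O(\eta))}$ for large $n$.

So with probability at least $e^{-n(r+O(\eta))}$, the network at time $1+t$ has
$n'=n(1+O(\eta))$ vertices and $M_{n'}(\varphi)=n(x+O(\eta))$. Since
$|M_n(\varphi)-M_{n'}(\varphi)|\le2\|\varphi\|\,|n-n'|$, this implies
$M_n(\varphi)/n\in O$ when $\eta$ is small. Now let $\eta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ldp}]
The vectors $M_n(\varphi)/n$ are bounded. The upper bound in part 2 thus follows from
Lemma~\ref{lem:upper} by the exponential Chebyshev inequality
\cite[Theorem~4.5.3]{DZ}.

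For the lower bound let $I(x)=\inf\{r:(x,r)\in\operatorname{conv}\kcal\}$. This
function is convex and not identically infinite, and it is nonnegative by
Lemma~\ref{lem:lower}. By the construction of $\kcal$, its Legendre transform
satisfies $I^*(\theta)\ge c$ for every $c<\Lambda(\theta\cdot\varphi)$. Hence
$I^{**}\le\Lambda_\varphi^*$. By the Fenchel--Moreau theorem, $I^{**}$ is the lower
semicontinuous envelope of $I$. So $\inf_OI\le\inf_O\Lambda_\varphi^*$ for every open
set $O$, and Lemma~\ref{lem:lower} completes part 2.

Part 1 follows from part 2 and Varadhan's lemma, since
$\theta\mapsto\Lambda(\theta\chi)$ is finite and convex. Part 3 follows from part 2
and the Dawson--G\"artner theorem \cite[Theorem~4.6.1]{DZ}, since the measures of mass
$2$ form a closed subset of the algebraic dual of $C[0,1]$.
\end{proof}

\section{Preferential Attachment: Small Errors}\label{sec:small}

From now on $\varphi$ is again the indicator of our interval, so $\|\psi\|\le1$. We
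write the arguments for $\eps>0$. For negative errors, replace $\psi$ by $-\psi$.

\subsection{Linearization}

The following facts are proved in Appendix~\ref{app:linear}.

\begin{lemma}[Linear Flow]\label{lem:linear}
\leavevmode
\begin{enumerate}
\item Let $\lambda>1$, $\xi=f/(\lambda-f)$ and $\lambda_*<\beta<\lambda$. Then
$\nu(Aw)=\lambda\nu(w)$ and
\[
\Big\|e^{sA}w-e^{\lambda s}\frac{\nu(w)}{\nu(\xi)}\,\xi\Big\|\le C_\beta e^{\beta s}\|w\|.
\]
In particular $\|u_s\|\le C_\beta e^{\beta s}$, and $Y_s\asymp e^{\lambda s}$
uniformly in $f$.
\item Let $\lambda=1$. Then $\|e^{sA}\|\le e^{s+o(s)}$, $Y_s=e^{s+o(s)}$ uniformly in
$f$, and $\|R_s\|\to0$.
\item In both phases, $\sup(\pm V_s)\ge e^{\lambda_*s-o(s)}$.
\item If $1<\ical(1)<\infty$, then $\|u_s\|\le Ce^s$, and
$\sup_{f\ge1/2}(-V_s)\ge e^s/C$ for large $s$.
\end{enumerate}
\end{lemma}

We use it through the identity
\begin{equation}\label{eq:lin}
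Se^{sA}(\theta\psi-c/2)=\theta V_s-cY_s
\end{equation}
and the next two lemmas, which bound $J$ from below and from above.

\begin{lemma}[Stability]\label{lem:stab}
Suppose that $\|e^{rA}\|\le C_0e^{\omega r}$ for all $r\ge0$, and let
$\beta>\omega/2>0$. There are $\delta_0>0$ and $C_1$ such that $T(\chi)=\infty$
whenever, for some $s\ge0$ and $0<\delta\le\delta_0$,
\[
\|e^{rA}\chi\|\le\delta e^{-\beta(s-r)}\quad(0\le r\le s),\qquad
Se^{sA}\chi\le-C_1\delta^2 .
\]
\end{lemma}

\begin{proof}
The function $z_r=G_r-1$ satisfies $z'=Az+B(z)$, where
$B(z)=f\big(z^2+2z\qcal(z)+z^2\qcal(z)\big)$. For $\|z\|\le1$ we have
$\|B(z)\|\le4\|z\|^2$. Also $\|z_0-\chi\|\le\delta^2e^{-2\beta s}$ if $\delta\le 1$. As
long as $\|z_t\|\le2\delta e^{-\beta(s-t)}$ on $[0,r]$, Duhamel's formula gives
\[
\|z_r-e^{rA}\chi\|\le C_0\delta^2e^{\omega r-2\beta s}
+16C_0\delta^2\int_0^re^{\omega(r-t)-2\beta(s-t)}\diff t
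\le C\delta^2e^{-2\beta(s-r)} .
\]
If $\delta_0$ is small, this shows that the assumed bound holds with room to spare. By
continuity the solution exists and obeys it up to time $s$. Then
\[
G_s\qcal(G_s)-1=Sz_s+z_s\qcal(z_s)\le Se^{sA}\chi+(2C+4)\delta^2\le0
\]
if $C_1=2C+4$. Apply Lemma~\ref{lem:crit}(1) to $\log G_s$.
\end{proof}

Suppose that for all small $\eps>0$, and for both signs of $\psi$, there is
$\theta>0$ with $\Lambda(\theta\psi)<\theta\eps$. Then $J$ is positive away from $0$.
By Theorem~\ref{thm:ldp}, $J$ is the rate function of $\err_n$ and so vanishes
somewhere. Thus
\begin{equation}\label{eq:zero}
J(0)=0,\qquad\text{that is,}\qquad\Lambda(\theta\psi)\ge0\ \text{ for all }\theta .
\end{equation}
We check this supposition in each phase before using~\eqref{eq:zero}.

\begin{lemma}[Cost of a Star]\label{lem:star}
Assume~\eqref{eq:zero}, and let $0<\eps\le2$ and $s\ge0$. If
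$K=\sup(V_s-\eps Y_s)\ge16$, then $J(\eps)\le\eps(4s+2)/K$. If
$K'=\sup_{f\ge1/2}(V_s-\eps Y_s)>0$, then $J(\eps)\le\eps\log4/K'$.
\end{lemma}

\begin{proof}
Suppose that $\theta\eps-\Lambda(\theta\psi)>0$. By~\eqref{eq:zero}, $\theta$ is
positive and this quantity is at most $\theta\eps$. The function
$\chi=\theta\psi-\theta\eps/2$ has $T(\chi)=\infty$ and $\|\chi\|\le2\theta$. By
Lemma~\ref{lem:crit}(2) and~\eqref{eq:lin}, we have $\theta K\le8\theta+2s+1$ and
$\theta K'\le\log4$. These bounds on $\theta$ give the two claims.
\end{proof}

\subsection{Fit-Get-Richer Phase}

\begin{proof}[Proof of Theorem~\ref{thm:fgr}]
\emph{Lower bound on $J$.} Let $\beta\in(\lambda/2,\lambda)$ be such that
$\|u_r\|\le Ce^{\beta r}$. By Lemma~\ref{lem:linear}(1), any $\beta<\lambda$ larger
than $\max\{\lambda_*,\lambda/2\}$ will do. For $s\ge0$ put
\[
\theta=\eta e^{-\beta s},\qquad c=L\eta e^{-\lambda s},\qquad\chi=\theta\psi-c/2 .
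\]
Since $Y_s\asymp e^{\lambda s}$, \eqref{eq:lin} shows that $Se^{sA}\chi\le-\eta$ if the
constant $L$ is large. With $L$ fixed,
$\|e^{rA}\chi\|\le C\eta e^{-\beta(s-r)}$ for $r\le s$. So for a small fixed $\eta>0$,
Lemma~\ref{lem:stab} applies with $\omega=\lambda$ and every $s$. Hence
$\Lambda(\theta\psi)\le C\theta^{\lambda/\beta}$ for $0<\theta\le\eta$. This
proves~\eqref{eq:zero}. Optimizing over $\theta$ gives, for small $\eps$,
\begin{equation}\label{eq:Jlow}
J(\eps)\ge\eps^{\lambda/(\lambda-\beta)}/C .
\end{equation}
Letting $\beta\downarrow\max\{\lambda_*,\lambda/2\}$, we get $J(\eps)\ge\eps^{p+o(1)}$.

\emph{First upper bound.} Let $0<\eta<\lambda_*$. For large $s$, Lemma~\ref{lem:linear}
gives $\sup V_s\ge e^{(\lambda_*-\eta)s}$ and $Y_s\le C_0e^{\lambda s}$. Choose $s$
with $2\eps C_0e^{\lambda s}=e^{(\lambda_*-\eta)s}$. Then Lemma~\ref{lem:star} yields
\[
J(\eps)\le Cse^{-\lambda s}=\eps^{\lambda/(\lambda-\lambda_*+\eta)+o(1)} .
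\]
Letting $\eta\downarrow0$ gives $J(\eps)\le\eps^{\lambda/(\lambda-\lambda_*)+o(1)}$.

\emph{Second upper bound.} We show that $J(\eps)\le C\eps^2$. Let $\theta>0$ be small,
let $0\le c\le\theta$, and suppose that $\chi=\theta\psi-c/2$ has $T(\chi)=\infty$. Put
$h_t=\log G_t$. Then $\nu(h_t)\le0$ for every $t$. Otherwise $Se^{rA}h_t$ would grow
exponentially in $r$ by Lemma~\ref{lem:linear}(1), contrary to
Lemma~\ref{lem:crit}(2). By~\eqref{eq:ode} and Jensen's inequality,
\[
h_t'\ge f(e^{Sh_t}-1)=Ah_t+f(e^{Sh_t}-1-Sh_t).
\]
Since $\nu(h_0)=-c$, it follows that
\[
c\ge\int_0^\infty e^{-\lambda t}\,\nu\big(f(e^{Sh_t}-1-Sh_t)\big)\,\diff t .
\]
The function $Sh_0$ takes two values, which differ by $\theta$, on sets of positive
measure. Also $\|h_t-h_0\|\le Ct\theta$ for $t\le1$. So $|Sh_t|\ge\theta/4$ on one of
these sets during a time interval that does not depend on $\theta$. Hence
$c\ge\theta^2/C$. We conclude that $\Lambda(\theta\psi)\ge\theta^2/C$ for small
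$\theta$. By convexity of $\Lambda$, this gives $J(\eps)\le C\eps^2$ for small $\eps$.

\emph{The case $1<\ical(1)<\infty$.} By Lemma~\ref{lem:linear}(4) and $\lambda<2$, we
may take $\beta=1$ in~\eqref{eq:Jlow}. For $-\psi$, the same lemma gives
$K'\ge e^s/C-C\eps e^{\lambda s}$. Choose $s$ so that the second term is half the
first. Lemma~\ref{lem:star} then gives
$J(-\eps)\le C\eps e^{-s}\le C\eps^{\lambda/(\lambda-1)}$.
\end{proof}

\subsection{Innovation-Pays-Off Phase}

\begin{proof}[Proof of Theorem~\ref{thm:ipo}(1)]
The inequality $R_s\le\eps$ is equivalent to $Ae^{sA}(\psi-\eps/2)\le0$. The semigroup
is positive, so once this holds, it holds at all later times. Thus $\sup R_s$ is
nonincreasing. Here $\lambda_*=1$, because $\qcal$ has no atom at $1$. By
Lemma~\ref{lem:linear}(2,3), $\sup R_s$ tends to $0$ and is at least $e^{-o(s)}$. So
$s_+(\eps)$ is finite and $s_+(\eps)/\log(1/\eps)\to\infty$. For both choices of $s$
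below, we therefore have $\eps=e^{-o(s)}$ as $\eps\downarrow0$.

Let $s=s_+((1-\eta)\eps)$, so that $V_s\le(1-\eta)\eps Y_s$. Put $\zeta=\eta/6$ and
\[
\theta=e^{-(1+5\zeta)s},\qquad c=(1-\eta/2)\theta\eps,\qquad\chi=\theta\psi-c/2 .
\]
By~\eqref{eq:lin} and Lemma~\ref{lem:linear}(2), for small $\eps$,
\[
Se^{sA}\chi\le-\tfrac12\eta\theta\eps Y_s\le-e^{-7\zeta s}.
\]
Take $\omega=\beta=1+\zeta$ in Lemma~\ref{lem:stab}. Its first condition holds with
$\delta=Ce^{-4\zeta s}$, and its second condition then holds for small $\eps$. Hence
$\Lambda(\theta\psi)\le c$. This proves~\eqref{eq:zero}, and gives
$J(\eps)\ge\eta\theta\eps/2\ge e^{-(1+\eta)s}$.

Now let $s=s_+((1+\eta)\eps)-1$. Then $V_s>(1+\eta)\eps Y_s$ on a set of positive
measure, so
\[
\sup(V_s-\eps Y_s)\ge\eta\eps\inf Y_s=e^{s-o(s)}.
\]
Lemma~\ref{lem:star} gives $J(\eps)\le e^{-(1-\eta)(s+1)}$ for small $\eps$.
\end{proof}

Part 2 of Theorem~\ref{thm:ipo} is a computation of the relaxation times. It is
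carried out in Appendix~\ref{app:power}.

\subsection{Exponential Convergence}

\begin{proof}[Proof of Theorem~\ref{thm:exp} and Corollary~\ref{cor:as}]
We have shown, in both phases, that $J$ vanishes only at $0$ and is finite on some
interval $[-2\eps_0,2\eps_0]$. Being convex, it is continuous inside this interval and
monotone on each side of $0$. The limit in Theorem~\ref{thm:exp} now follows from
Theorem~\ref{thm:ldp}.

Since $\Lambda(\theta\psi)\ge2\eps_0\theta-J(2\eps_0)$, the supremum defining
$J(\eps)$ for $0<\eps\le\eps_0$ is attained at some
$\theta\in[0,J(2\eps_0)/\eps_0]$. Markov's inequality and~\eqref{eq:mgf}, with
$\chi=\theta\psi$, give~\eqref{eq:finite}.

If $nJ(\pm\eps_n)\ge5\log n$ and $\eps_n\downarrow0$, then the bounds~\eqref{eq:finite}
are summable, so almost surely $\pm\err_n<\eps_n$ for large $n$. Inserting the
asymptotics of Theorems~\ref{thm:fgr} and~\ref{thm:ipo} gives the corollary.
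\end{proof}

\section{Open Problems}

Theorem~\ref{thm:ldp} determines the rate function exactly, but we have no closed form
for it and do not describe all the optimal histories of the network. In
Theorem~\ref{thm:fgr} the factor $|\eps|^{o(1)}$ is not determined in general. When the
top fitness is not isolated, we expect this factor to depend on the tail of $\qcal$
and on the sign of $\eps$. The rates in
Corollary~\ref{cor:as} are only upper bounds on the error. Finally, we have not treated unbounded
fitnesses, for which the urn in continuous time can explode.

\appendix

\section{Analysis of the Linear Flow}\label{app:linear}

\subsection{The Spectral Measure}

For complex $z\notin\supp\qcal$ with $\ical(z)\ne1$, solving $(z-A)y=w$ gives
\begin{equation}\label{eq:res}
(z-A)^{-1}w=\frac1{z-f}\Big(w+\frac{f}{1-\ical(z)}\,\qcal\Big(\frac{w}{z-f}\Big)\Big).
\end{equation}
The roots of $\ical(z)=1$ are real, since
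$\operatorname{Im}\ical(z)=-\operatorname{Im}(z)\,\qcal(f/|z-f|^2)$.

We have $A(\sqrt f\,w)=\sqrt f\,\tilde Aw$, where
$\tilde Aw=fw+\sqrt f\,\qcal(\sqrt f\,w)$ is self-adjoint and nonnegative on
$L^2(\qcal)$. Let $\rho$ be the spectral measure of $\tilde A$ for the vector
$\sqrt f$. It is a positive measure of mass $\qcal(f)\le1$, and by~\eqref{eq:res},
\begin{equation}\label{eq:rho}
\mu(s):=\qcal(e^{sA}f)=\int e^{ys}\,\diff\rho(y),\qquad
\int\frac{\diff\rho(y)}{z-y}=\frac{\ical(z)}{1-\ical(z)} .
\end{equation}
The right side is analytic at every real $z>\lambda_*$ other than $\lambda$, including
an isolated atom of $\qcal$ at $1$. So $\supp\rho\subset[0,\lambda_*]\cup\{\lambda\}$.

There are two possibilities for $\lambda_*$. It may be an accumulation point of
$\supp\qcal$. Then $\ical$ is not meromorphic near $\lambda_*$, so neither is
$\ical/(1-\ical)$, and $\lambda_*$ is an accumulation point of $\supp\rho$. Otherwise
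$\lambda_*<1$. It is then not an atom of $\qcal$, for in that case $\ical$ would
decrease from $+\infty$ to $-\infty$ on $(\lambda_*,1)$ and have a larger root of
$\ical=1$. So $\lambda_*$ is a root of $\ical=1$ outside $\supp\qcal$, and hence an
atom of $\rho$.

\subsection{Formulas for the Flow}

Let $m(s)=\qcal(u_s)$. Since $A1=2f$, we have $fY_s=e^{sA}f$. Also
$\qcal(fV_s)=\qcal(Au_s)=m'(s)$. Differentiating~\eqref{eq:defs} gives
$Y_s'=fY_s+\mu(s)$ and $V_s'=fV_s+m'(s)$, so
\begin{equation}\label{eq:YV}
Y_s=e^{fs}\Big(1+\int_0^se^{-fr}\mu(r)\,\diff r\Big),\qquad
V_s=e^{fs}\Big(S\psi+\int_0^se^{-fr}m'(r)\,\diff r\Big).
\end{equation}
These formulas define $Y_s$, $V_s$ and $u_s=V_s-m(s)$ at every $f\in(0,1]$, and they
are continuous on $(b,1]$. As $1\in\supp\qcal$, their values at $1$ lie between their
essential infima and suprema.

From the definition of $\nu$ we get $\nu(1)=2$, $\nu(f)=\lambda$ and
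$f\nu+\lambda\qcal=\lambda\nu$. Hence $\nu(Aw)=\lambda\nu(w)$ for bounded Borel $w$.
Since $\nu(\psi)=0$, it follows that $\nu(u_s)=0$ and $\nu(fV_s)=0$. The positive
measures $f\qcal$ and $f(\nu-\qcal)$ have mass at most $1$, and the integrals of $V_s$
against them are $m'(s)$ and $-m'(s)$. Therefore
\begin{equation}\label{eq:both}
\sup(\pm V_s)\ge|m'(s)|\qquad\text{whenever }m'(s)\neq0 .
\end{equation}

Let $\gamma(s)=\qcal(\varphi e^{fs})-v$. Then $\gamma$ and $\gamma'$ are $O(e^{bs})$.
For $y>b$ its Laplace transform satisfies
\begin{equation}\label{eq:gammahat}
y\,\hat\gamma(y)=\qcal\Big(\frac{y\,\varphi}{y-f}\Big)-v
=(\lambda-y)\,\qcal\Big(\frac{f\,\varphi}{(y-f)(\lambda-f)}\Big).
\end{equation}
So $\hat\gamma(\lambda)=0$, and $\hat\gamma>0$ on $(b,\lambda)$. We have
\begin{equation}\label{eq:u}
u_s=\varphi e^{fs}-\frac v2+\int_0^s\gamma(r)\,e^{(s-r)A}f\,\diff r,
\end{equation}
because both sides solve $u'=Au$ with the same initial value. Integrating over
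$\qcal$ gives $m=v/2+\gamma+\gamma*\mu$. Together with~\eqref{eq:rho}, this yields
\begin{equation}\label{eq:mprime}
m'(s)=\gamma'(s)+\gamma(s)\rho(\real)+\int y\int_0^s\gamma(r)e^{y(s-r)}\,\diff r\,\diff\rho(y)
\end{equation}
and, for large $z$,
\begin{equation}\label{eq:laplace}
S\psi(1)+\int_0^\infty e^{-zr}m'(r)\,\diff r=\frac{z\,\hat\gamma(z)}{1-\ical(z)} .
\end{equation}

Suppose that $b<b'<\lambda_*$. The inner integral in~\eqref{eq:mprime} is
$\hat\gamma(y)e^{ys}+O(e^{bs})$ for $y>b'$, and $O(e^{b's})$ for $y\le b'$. Since
$\hat\gamma(\lambda)=0$,
\begin{equation}\label{eq:masym}
m'(s)=\int_{(b',\lambda_*]}y\,\hat\gamma(y)\,e^{ys}\,\diff\rho(y)+O(e^{b's}).
\end{equation}
In particular $m'(s)=O(e^s)$, so \eqref{eq:laplace} extends analytically to all $z>1$.

\subsection{Proof of Lemma~\ref{lem:linear}}

\paragraph{Part 1.}
By~\eqref{eq:res}, the spectrum of $A$ lies in the union of $\supp\qcal$ and the roots
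of $\ical=1$. If $1$ is isolated in $\supp\qcal$, it is not in the spectrum. Indeed,
$1-A$ is then a finite-rank perturbation of an invertible operator, and it is
injective: the equation $(1-f)w=f\qcal(w)$ at $f=1$ gives $\qcal(w)=0$, so $w=0$ off
$\{1\}$, and then $w=0$. So the spectrum is real and, apart from $\lambda$, lies in
$(-\infty,\lambda_*]$. At $\lambda$ the resolvent~\eqref{eq:res} has a simple pole with
residue $w\mapsto\nu(w)\xi/\nu(\xi)$. The estimate follows by splitting off this
spectral projection. The consequences use $\nu(\psi)=0$, $S\xi\ge1$ and $Y_s\ge1$.

\paragraph{Part 2.}
Now $\rho$ lives on $[0,1]$ and $1\in\supp\rho$. So $\mu(s)\le e^s$, and $\mu'/\mu$
increases to $1$. In particular $\mu(s)=e^{s+o(s)}$, and for each $\zeta>0$,
\[
e^{-r}\le\mu(s-r)/\mu(s)\le C_\zeta e^{-(1-\zeta)r}\qquad(0\le r\le s).
\]
Write $x=1-f$. By~\eqref{eq:YV},
\begin{equation}\label{eq:Ybounds}
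\mu(s)\int_0^se^{-xr}\,\diff r\le Y_s\le(1+s)e^s .
\end{equation}
Thus $Y_s=e^{s+o(s)}$ uniformly. The bound on $\|e^{sA}\|$ follows from positivity and
$e^{sA}1=1+2f\int_0^sY_r\,\diff r$.

We claim that $Y_s'/Y_s=f+\mu(s)/Y_s$ tends to $1$ uniformly in $f$.
By~\eqref{eq:Ybounds} it is at most $1+1/s$. For $f\ge1-\delta$ it is at least
$1-\delta$. For $f\le1-\delta$, dominated convergence in~\eqref{eq:YV} gives
$Y_s/\mu(s)\to1/(1-f)$ uniformly. This proves the claim.

Consequently $Y'_{s-r}/Y_s\to e^{-r}$ uniformly in $f$ for each fixed $r$, and
$0\le Y'_{s-r}/Y_s\le C_\zeta e^{-(1-\zeta)r}$ for $r\le s$. Differentiating
\eqref{eq:u} and dividing by $f$ gives
\[
V_s=\varphi e^{fs}+\gamma(s)+\int_0^s\gamma(r)\,Y'_{s-r}\,\diff r .
\]
Taking $\zeta<1-b$ and using dominated convergence, we get
$R_s\to\hat\gamma(1)=0$ uniformly.

\paragraph{Part 3.}
By~\eqref{eq:both}, it suffices to show that $|m'(s)|\ge e^{\lambda_*s-o(s)}$. If
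$b<\lambda_*$, this follows from~\eqref{eq:masym}: the integrand is nonnegative, and
it is positive on a set of positive $\rho$-measure in every neighborhood of
$\lambda_*$.

Suppose that $b\ge\lambda_*$. Then $1$ is an isolated atom of $\qcal$, of mass $q$ say.
Shrinking the interval without changing $\varphi$ almost everywhere, we reduce to
$b<\lambda_*$ unless $b=\lambda_*$ is the second largest point of $\supp\qcal$. In that
case $\lambda_*$ is not an atom of $\qcal$, so $a<\lambda_*$, and $\lambda_*$ is an
accumulation point of $\supp\rho$.

Replace $\varphi$ by $1-\varphi$, which changes the sign of $m$. Formula
\eqref{eq:mprime} still holds, now with $\gamma_1(s)=qe^s+O(e^{as})$ in place of
$\gamma$. Its transform continues to
\[
\hat\gamma_1(y)=\qcal\Big(\frac{1-\varphi}{y-f}\Big)-\frac{2-v}{y}.
\]
This function vanishes at $\lambda$, is analytic on $(a,1)$, and has a pole at $1$. So
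it has no zero in $[a',\lambda_*)$ for some $a'\in(a,\lambda_*)$. The inner integral
in~\eqref{eq:mprime} now contains the additional term $qe^s/(1-y)$. The total
coefficient of $e^s$ is
\[
q\Big(1+\int\frac{\diff\rho(y)}{1-y}\Big)=q\lim_{z\to1}\frac1{1-\ical(z)}=0 .
\]
Hence \eqref{eq:masym} holds for $-m'$, with $\hat\gamma_1$ and $a'$ in place of
$\hat\gamma$ and $b'$. The integrand has constant sign, and we conclude as before.

\paragraph{Part 4.}
Here $\lambda_*=1$ and $\ical(1)\neq1$. Letting $z\downarrow1$ in~\eqref{eq:rho} shows
that $\int_{[0,1]}(1-y)^{-1}\diff\rho(y)<\infty$. By~\eqref{eq:masym}, $e^{-r}m'(r)$ is
integrable. Then \eqref{eq:YV} gives $\|V_s\|\le Ce^s$, and so $\|u_s\|\le Ce^s$,
because $\qcal(V_s)=2m(s)$. By \eqref{eq:YV}, \eqref{eq:laplace}
and~\eqref{eq:gammahat},
\[
e^{-s}V_s(1)\to\frac{\hat\gamma(1)}{1-\ical(1)}<0 .
\]
This completes the proof of Lemma~\ref{lem:linear}.\qed

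\section{Analysis of Polynomial Fitness Tails}\label{app:power}

We prove Theorem~\ref{thm:ipo}(2). Put
\[
P(s)=e^{-s}\mu(s),\qquad\varpi(s)=e^{-s}m'(s),\qquad\Delta=\frac1{1-\ical(1)} .
\]
Since $\mu(s)=\qcal(fY_s)$, \eqref{eq:YV} gives $P=D+D*P$, where
$D(s)=\qcal(fe^{-(1-f)s})$. We have $\int_0^\infty D=\ical(1)<1$ and
$D(s)\sim c_\qcal\Gamma(\alpha+1)s^{-\alpha}$.

We use a standard fact on subexponential densities~\cite[Chapter~4]{FKZ}. If $D\ge0$ is
bounded, $D(s)\sim cs^{-\alpha}$ with $c>0$ and $\alpha>1$, and $\int D<1$, then
$\sum_{j\ge1}D^{*j}(s)\sim D(s)/(1-\int D)^2$. This gives
\[
P(s)\sim\Delta^2c_\qcal\Gamma(\alpha+1)s^{-\alpha},\qquad1+\int_0^\infty P=\Delta .
\]
The function $-P'(s)=\int(1-y)e^{-(1-y)s}\diff\rho(y)$ is decreasing, so
$-P'(s)\sim\alpha P(s)/s$ by the monotone density theorem.

By~\eqref{eq:gammahat}, $y\hat\gamma(y)\sim k(1-y)$ as $y\to1$. Hence
\eqref{eq:masym}, and the expansion of~\eqref{eq:laplace} as $z\downarrow1$, give
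\[
\varpi(s)\sim k|P'(s)|,\qquad S\psi(1)+\int_0^\infty\varpi=0,\qquad
\int_0^\infty r\varpi(r)\,\diff r=k\Delta .
\]
With $x=1-f$, \eqref{eq:YV} becomes $R_s(f)=N_s(x)/\Delta_s(x)$, where
\[
N_s(x)=\varphi(f)+\int_0^s(e^{xr}-1)\varpi(r)\,\diff r-\int_s^\infty\varpi,\qquad
\Delta_s(x)=1+\int_0^se^{xr}P(r)\,\diff r .
\]

\subsection{Negative Errors}

Choose $r_1$ such that $\varpi>0$ on $[r_1,\infty)$ and
$\int_0^{r_1}r\varpi(r)\,\diff r>0$. Then $\int_0^s(e^{xr}-1)\varpi(r)\,\diff r\ge0$ for
$s\ge r_1$ and all $x$ below some $x_0>0$. For $x\ge x_0$ this integral tends to
infinity with $s$, uniformly in $x$. So for large $s$ we have
$-N_s(x)\le\int_s^\infty\varpi$ and $\Delta_s(x)\ge\Delta_s(0)$, with equality in both
at $x=0$. Therefore
\[
\sup(-R_s)=\frac{\int_s^\infty\varpi}{\Delta_s(0)}\sim\frac{kP(s)}{\Delta}\sim k's^{-\alpha},
\qquad\text{and so}\qquad s_-(\eps)\sim(k'/\eps)^{1/\alpha}.
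\]

\subsection{Positive Errors}

We show that
\begin{equation}\label{eq:Rplus}
\sup R_s\sim k(\alpha-1)\frac{\log s}{s}.
\end{equation}
Fix a small $\eta>0$ and put $x_s=(\alpha-1+\eta)(\log s)/s$.

\paragraph{Upper bound for $x\le x_s$.}
Choose $r_1$ so large that $0<\varpi\le(k+\eta)|P'|$ on $[r_1,\infty)$, that
$r_1P(r_1)\le\eta$, and that
$\int_0^{r_1}r\varpi(r)\,\diff r\le k(1+\int_0^{r_1}P)+\eta$. For large $s$ we have
$\varphi(f)=0$. Integrating by parts on $[r_1,s]$,
\[
N_s(x)\le x\int_0^{r_1}r\varpi(r)\,\diff r+O(x^2)
+(k+\eta)\Big((e^{xr_1}-1)P(r_1)+x\int_{r_1}^se^{xr}P(r)\,\diff r\Big).
\]
For large $s$ this is at most $(k+O(\eta))\,x\,\Delta_s(x)$. So
$R_s\le(k+O(\eta))x_s$.

\paragraph{Upper bound for $x\ge x_s$.}
Choose $\zeta\in(0,1)$ with $(1-\zeta)(\alpha-1+\eta)>\alpha-1$. On $[\zeta s,s]$ we
have $\varpi\le CP/s$, so this range contributes at most $C\Delta_s(x)/s$ to $N_s(x)$.
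The remaining terms are at most $Cxe^{\zeta xs}$, because $\varphi(f)\le Cx$ and
$\int r|\varpi(r)|\,\diff r<\infty$. Also $\Delta_s(x)\ge P(s)(e^{xs}-1)/x$. Hence
\[
R_s\le C/s+Cx^2s^\alpha e^{-(1-\zeta)xs}.
\]
The last term is decreasing for $x\ge x_s$, and it is $o(1/s)$ at $x_s$. So
$R_s\le C/s$.

\paragraph{Lower bound.}
Consider those $x$ for which $xs/\log s\in[\alpha-1-2\eta,\alpha-1-\eta]$. By the tail
assumption they form a set of positive $\qcal$-measure for large $s$. For them,
$e^{xr}\le r^{\alpha-1-\eta}$ when $e\le r\le s$. Dominated convergence then gives
$\Delta_s(x)\to\Delta$, uniformly in these $x$. Moreover $\varpi$ is eventually
positive and $\int_s^\infty\varpi=o(x)$, so $N_s(x)\ge(k\Delta-o(1))x$. Thus
$R_s\ge(k-o(1))x$.

\medskip
Letting $\eta\downarrow0$ proves~\eqref{eq:Rplus}, and hence
$s_+(\eps)\sim k(\alpha-1)\eps^{-1}\log(1/\eps)$. Both relaxation times are regularly
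varying in $\eps$, so Theorem~\ref{thm:ipo}(1) gives
$\log(1/J(\pm\eps))\sim s_\pm(\eps)$. This proves Theorem~\ref{thm:ipo}(2).\qed

\end{document}
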